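# A $c^k n^{O(1)}$ Algorithm for the Pathwidth of Graphs without Large Induced Stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a path decomposition of width at most $k$ of an $n$-vertex graph with no induced $K_{1,t}$ can be found, if one exists, in deterministic time $t^{O(k)}n^{O(1)}$. Pathwidth can therefore be computed exactly in single-exponential time on claw-free graphs, line graphs and unit disk graphs, none of which has bounded degree. The best published dependence on $k$ for these classes is $2^{O(k^2)}$.

The algorithm does not use typical sequences. It builds a small confluent system of rewriting rules for the separations of the graph, and applying these rules greedily yields the decomposition.

## 1 Introduction

Dynamic programming over a decomposition of width $k$ often takes time $2^{O(k)}n^{O(1)}$, and one would like to find the decomposition within the same bound. Bodlaender, Drange, Dregi, Fomin, Lokshtanov and Pilipczuk [4] did so for treewidth, in linear time and with a loss of a factor 5 in the width. They asked how small this loss can be made in single-exponential time, and whether exact algorithms can be sped up. Korhonen [11] reduced the factor to 2, and Korhonen and Lokshtanov [12] computed treewidth exactly in time $2^{O(k^2)}n^4$.

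For pathwidth, the fastest published parameterized algorithms still rest on the typical sequences of Bodlaender and Kloks [5]; see Table 1. That method stores $\Theta(k)$ integer sequences of length $\Theta(k)$ in each state, which makes the exponent quadratic.

| Reference | Graphs | $f(k)$ | $g(n)$ |
|---|---|---|---|
| Bodlaender [3], Bodlaender & Kloks [5] | all | $2^{O(k^3)}$ | $n$ |
| Tamaki [14] | all, also directed | $O(1)$ | $n^{O(k)}$ |
| Fürer [8] | all | $2^{O(k^2)}$ | $n$ |
| This paper | no induced $K_{1,t}$ | $t^{O(k)}$ | $n^{O(1)}$ |

*Table 1: Exact algorithms that decide pathwidth at most $k$ in time $f(k)\cdot g(n)$.*

Our main result makes the exponent linear whenever neighborhoods contain no large independent sets.

**Theorem 1.** *There is a deterministic algorithm that, given an $n$-vertex graph $G$ and an integer $k\ge 1$, constructs a path decomposition of $G$ of width at most $k$ or correctly reports that there is none. If $G$ has no induced $K_{1,t}$, where $t\geq 2$, then it runs in time $t^{O(k)}n^{O(1)}$.*

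One can take $t=3$ for claw-free graphs, $t=6$ for unit disk graphs, and a constant $t$ for unit ball graphs of any fixed dimension. Pathwidth is NP-hard already on co-bipartite graphs [1], which are claw-free.

We do not obtain a single-exponential algorithm for all graphs. For unrestricted $t$ our bound is only $n^{O(k)}$. The assumption on stars is used in just one lemma, Lemma 5.3.

**Related results and techniques.** Two of our basic tools are known. Lemma 4.1 is the uncrossing argument of Bienstock and Seymour [2] for monotonicity in graph searching. Lemmas 4.2 and 4.3 are forms of the commitment principle of Tamaki [14].

The overall scheme is modelled on Knuth–Bendix completion [10]. One subroutine adapts the branching for important separators of Marx [13] and of Chen, Liu and Lu [6]. Another uses Edmonds' greedy algorithm for polymatroids [7] to make local improvements, in the spirit of [11].

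The main new ingredient is Lemma 5.2. It shows that a region which can be swept with $d$ spare searchers contains only $2^{O(k)}$ separations that $d$ spare searchers cannot improve. It holds in all graphs.

**Overview of the paper.** Section 2 explains the ideas, and Section 3 discusses consequences and open problems. The proofs follow. Section 4 establishes the properties of descents. Section 5 gives the algorithm in terms of three subroutines, which are implemented in Section 6.

**Notation.** Let $G=(V,E)$. For $Y\subseteq V$, we write $N(Y)$ and $N[Y]$ for the open and closed neighborhoods, and $\partial Y$ for the set of vertices of $Y$ with a neighbor outside $Y$. A *path decomposition* is a sequence of vertex sets, called bags, such that every edge lies in a bag and every vertex lies in a nonempty run of consecutive bags. Its *width* is the largest bag size minus one. Throughout, $K=k+1$.

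Each vertex $v$ has two *events*: its introduction $v^+$ and its removal $v^-$. The set of all events is $\mathcal E$. For $Y\subseteq V$, the corresponding event sets are $Y^+$, $Y^-$ and $Y^\pm=Y^+\cup Y^-$. For a set or sequence $S$ of events, $V(S)$ is the set of vertices with an event in $S$. We say that $u^+$ *precedes* $v^-$ if $u\in N[v]$. A set of events is *connected* if it is connected under this relation.

**Definition 1.1.** A *position* is a set $X\subseteq\mathcal E$ that contains every event preceding one of its events. A vertex $v$ is *cleared* in $X$ if $v^-\in X$, it is *untouched* if $v^+\notin X$, and otherwise it belongs to $\mathrm{bag}(X)$.

Positions are closed under union and intersection. For $S\subseteq\mathcal E$ let $\lambda(S)=|S\cap V^+|-|S\cap V^-|$. The *level* of a position $X$ is $\lambda(X)=|\mathrm{bag}(X)|$.

A *walk* is a sequence of positions in which consecutive ones differ in at most one event. Its *height* is its largest level. It is *over* $R\subseteq \mathcal E$ if only events of $R$ change. It is *monotone* if it is *growing* (only adds events) or *shrinking* (only deletes events). Reading off the bags shows that $G$ has pathwidth at most $k$ if and only if there is a growing walk from $\emptyset$ to $\mathcal E$ of height at most $K$.

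Let $e^*$ be the event $e$ with its sign flipped. The *mirror* of a position $X$ is the position $X^*=\{e: e^*\notin X\}$. Mirroring exchanges cleared and untouched vertices, preserves the bag, and reverses inclusion.

To break ties, enumerate the events as $e_1,\dots,e_{2n}$ and put
$$\mu(S)=\lambda(S)-\sum_{e_i\in S}2^{-i}.$$
Both $\lambda$ and $\mu$ are modular, $\mu$ is injective, and $\lambda=\lceil\mu\rceil$. We call $X$ *better* than $Y$ if $\mu(X)<\mu(Y)$. A lower level is better, and so is a proper superset of the same level. "Between" always refers to inclusion.

We use that a submodular function can be minimized in polynomial time over the down-sets of a partial order, and that its largest minimizer can be found [9].

## 2 Proof outline

### 2.1 Rewriting positions

A *move* is a sequence of distinct events together with a direction, growing or shrinking. It *applies* to $X$ if adding, respectively deleting, these events one by one gives a walk from $X$ without repetitions.

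**Definition 2.1.** A *descent* is a monotone walk $X_0,\dots,X_p$ without repetitions, $p\geq 1$, such that

- $X_0$ is the best position between $X_0$ and $X_{p-1}$, and
- $X_p$ is the best position between $X_0$ and $X_p$.

Its *slack* is its height minus $\lambda(X_0)$. A *$d$-descent* is a descent of slack at most $d$.

The positions between $X_0$ and $X_p$ correspond to the down-sets of the changed events, and $\mu$ is modular. Being a $d$-descent therefore depends only on the move, and we use the same word for the move.

**Definition 2.2.** A position $X$ of level at most $h$ is *$(R,h)$-stable* if no walk over $R$ of height at most $h$ leads from $X$ to a better position. A list of descents over $R$ is *complete for $R$* if the following holds. Whenever $\lambda(X)\le h\le K$ and $X$ is not $(R,h)$-stable, some descent in the list of slack at most $h-\lambda(X)$ applies to $X$.

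Since $\mathcal E$ is the best of all positions, a list that is complete for $\mathcal E$ decides pathwidth by greedy application from $\emptyset$. There may be $n^{\Omega(k)}$ positions of level at most $K$, but a short list serves all of them.

**Theorem 2.** *If $G$ has no induced $K_{1,t}$, then a list of $t^{O(k)}n$ descents that is complete for $\mathcal E$ can be computed in time $t^{O(k)}n^{O(1)}$.*

### 2.2 Releasing one event

We enlarge $R$ by one event $e$ at a time. A descent that is missing from the list passes from some position $Z$ to $Z+e$. We take the best possible $Z$ and let both ends run downhill along old descents: $Z$ shrinks to $\alpha$ and $Z+e$ grows to $\beta$. In phase $d=0,1,\dots$ we use the descents of slack at most $d$.

The choice of $Z$ ensures that $\alpha$ never gains by growing and $\beta$ never gains by shrinking. As a result $\beta\setminus\alpha$ stays connected, and after phase $d$ neither end has a $d$-descent. The algorithm does not know $Z$, so it follows all possibilities for $\beta\setminus\alpha$. We must show that there are few.

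### 2.3 Counting positions that have no descent

Suppose that the vertices are ordered so that any set can be cleared in this order using at most $d$ more searchers than are needed at the end. Reveal a position without $d$-descents vertex by vertex.

If some cheapest extension of the revealed cleared part contains the next vertex, then this extension is reachable with slack $d$. Up to ties, the vertex must then be cleared. The same holds for the untouched part. If neither side claims the vertex, then each of its three possible states increases a potential that is bounded by $O(k)$. This leaves $2^{O(k)}$ possibilities.

Such an order need not exist, so we allow exceptions.

**Definition 2.3.** A *$d$-certificate* is a growing walk $P_0=\emptyset,\dots,P_{2n}=\mathcal E$ together with a set $M\subseteq \mathcal E$ of *marks*, such that the function $g(S)=\lambda(S)+|S\cap M|$ satisfies $g(P_i)\le g(Y)+d$ for all $i$ and all positions $Y\supseteq P_i$.

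By modularity, the condition is equivalent to
$$g(Y\cap P_i)\le g(Y)+d\qquad\text{for all positions $Y$ and all $i$.}\tag{1}$$

With $M=V^-$ the function $g$ is monotone, so certificates exist. Whenever the algorithm meets a sequence of $d$-descents that passes more than $6K$ marks, it can build a certificate with fewer marks. Eventually every relevant set $\beta\setminus\alpha$ has only $O(k)$ marks.

These sets are connected and have small boundary. They can therefore be covered by $t^{O(k)}$ regions with small boundary and few marks, and the counting argument applies within each region.

## 3 Conclusions

### 3.1 Consequences

On graphs with no induced $K_{1,t}$, for fixed $t$, a dynamic program that is single-exponential in the width of a path decomposition can be run on an optimal decomposition in total time $2^{O(k)}n^{O(1)}$.

Theorem 2 also solves a reconfiguration problem. Two positions of level at most $K$ are joined by a walk of height at most $K$ exactly when greedy rewriting takes them to the same position. This can be decided within the same time bound (Section 5.3).

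### 3.2 Improvements and open problems

The main question left open is whether the pathwidth of every graph can be computed in time $2^{O(k)}n^{O(1)}$. Our covering lemma fails for a star whose leaves are all marked. It may be necessary to give up completeness for positions that no optimal decomposition uses.

We have not optimized the base of the exponent or the polynomial factor. Can the dependence on $n$ be made linear, as in [4]?

## 4 Properties of descents

The proofs in this section use only that $\lambda$ and $\mu$ are modular, that $\mu$ is injective, and that $\lambda=\lceil \mu\rceil$. Each statement therefore has a *dual*, with the same proof, obtained by reversing inclusions and exchanging $\cup$ with $\cap$.

**Lemma 4.1.** *Let $\mathcal P$ be a family of positions closed under union and intersection. If a walk in $\mathcal P$ of height at most $h$ leads from $X$ to a better position, then some monotone walk in $\mathcal P$ of height at most $h$ does so too.*

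*Proof.* Let the walk be $X=X_0,X_1,\dots$. We have
$$\mu(X_i\cap X)+\mu(X_i\cup X)=\mu(X_i)+\mu(X).$$
Hence there is a first $q$ for which $X_q\cap X$ or $X_q\cup X$ is better than $X$. By duality assume that it is the union. A step changes at most one of these two sets, so $\mu(X_i\cap X)\ge\mu(X)$ for all $i\le q$. It follows that $\mu(X_i\cup X)\le\mu(X_i)$ for all $i\le q$.

Thus there are supersets $Y_0=X,Y_1,\dots,Y_q$ of $X$ in $\mathcal P$, of level at most $h$, with $|Y_i\setminus Y_{i-1}|\le1$ and $\mu(Y_q)<\mu(X)$. Choose them to minimize $\sum_i\mu(Y_i)$.

Suppose $Y_{i-1}\not\subseteq Y_i$. Then $i\geq2$, and either $Y_{i-1}\cup Y_i$ is better than $Y_i$, or $Y_{i-1}\cap Y_i$ is better than $Y_{i-1}$. The corresponding replacement preserves all conditions and decreases the sum. So the sequence is a growing walk. ∎

**Lemma 4.2.** *Consider a monotone walk from $X$ to a better position. From its move alone, one can compute in polynomial time a descent from $X$ that uses only events of the walk and has no larger height.*

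*Proof.* By duality let the walk $X=X_0,X_1,\dots$ be growing. Let $p$ be least such that the best position $Y$ between $X$ and $X_p$ is not $X$. For $i\le p$,
$$\mu(X_i\cap Y)=\mu(X_i)+\mu(Y)-\mu(X_i\cup Y)\le\mu(X_i).$$
Since $Y\not\subseteq X_{p-1}$, the walk $(X_i\cap Y)_{i\le p}$ reaches $Y$ only in its last step. With repetitions deleted, it is a descent. All minimizations take place over down-sets of the events of the move. ∎

**Lemma 4.3.** *Let $X_0,\dots,X_p=Y$ be a growing $d$-descent and let $S\supseteq X_0$ be a position. Then $\mu(S\cup Y)\le\mu(S)$, with equality only if $Y\subseteq S$. Moreover, the walk $(S\cup X_i)_i$ has height at most $\lambda(S)+d$.*

*Proof.* We have $\mu(S\cup Y)-\mu(S)=\mu(Y)-\mu(S\cap Y)\le0$. For $i<p$,
$$\lambda(S\cup X_i)-\lambda(S)=\lambda(X_i)-\lambda(S\cap X_i)\le\lambda(X_i)-\lambda(X_0)\le d.\qquad∎$$

**Lemma 4.4.** *Let a walk from $Z$ to $X$ be a concatenation of shrinking $d$-descents. Then $X$ is the best position between $X$ and $Z$. Moreover, $\lambda(S)\le\lambda(T)+d$ for every $S$ on the walk and every position $T$ between $S$ and $Z$.*

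*Proof.* Let $Z=Z_0\supset\dots\supset Z_r=X$ be the ends of the descents. Repeated use of the dual of Lemma 4.3 gives $\mu(T\cap Z_j)\le\mu(T)$ for all positions $T\subseteq Z$ and all $j$. Taking $j=r$ proves the first statement, and the second for $S=X$.

Any other $S$ is a non-final position of the descent starting at some $Z_j$. Then $T\cap Z_j$ is between $S$ and $Z_j$, so
$$\lambda(T)\ge\lambda(T\cap Z_j)\ge\lambda(Z_j)\ge\lambda(S)-d.\qquad∎$$

## 5 A $t^{O(k)}n^{O(1)}$ algorithm for pathwidth

### 5.1 The subroutines

We state the three subroutines here and prove their properties in Section 6.

A *$d$-slope* is the event sequence of a walk of height at most $K$ that is a concatenation of $d$-descents, all of the same direction.

**Lemma 5.1 (Audit).** *Given a $d$-certificate and a sequence $w$ of events, one can in polynomial time either find a $d$-certificate with fewer marks or accept $w$. If a $d$-slope $w$ is accepted, then $V(w)^\pm$ contains at most $6K$ marks.*

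For the next two lemmas, fix $R\subseteq\mathcal E$ and a $d$-certificate with marks $M$. Put $b=27K$. The *cost* of $Q\subseteq V$ is
$$|\partial Q|+\bigl|Q^\pm\cap\bigl(M\cup(\mathcal E\setminus R)\bigr)\bigr|.$$

**Lemma 5.2 (Scan).** *Given $Q$ of cost at most $b$ and $\Delta\subseteq Q^\pm$, one can compute in time $2^{O(k)}n^{O(1)}$ a family $\mathcal S(Q,\Delta)$ of $2^{O(k)}$ sets with the following property.*

*Let $\alpha\subseteq\beta$ be positions of level at most $K$ with $\beta\setminus\alpha=\Delta$. Suppose that $\alpha$ has no growing $d$-descent over $R$ and $\beta$ has no shrinking $d$-descent over $R$. Then $\alpha\cap Q^\pm\in\mathcal S(Q,\Delta)$.*

For positions $\alpha\subseteq\beta$, let $U(\alpha,\beta)$ be the set of vertices that are neither cleared in $\alpha$ nor untouched in $\beta$. A vertex of $U(\alpha,\beta)$ outside $\mathrm{bag}(\alpha)\cup\mathrm{bag}(\beta)$ has both events in $\beta\setminus\alpha$, and all its neighbors lie in $U(\alpha,\beta)$.

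**Lemma 5.3 (Cover).** *Let $G$ have no induced $K_{1,t}$. Given an event $e$, one can compute in time $t^{O(k)}n^{O(1)}$ a family $\mathcal Q$ of $t^{O(k)}$ vertex sets, each of cost at most $b$, with the following property.*

*Let $\alpha\subseteq\beta$ be positions of level at most $K$. Suppose that $\beta\setminus\alpha$ is connected and contains $e$, and that $U(\alpha,\beta)$ has cost at most $b$. Then some $Q\in\mathcal Q$ contains $V(\beta\setminus\alpha)$.*

### 5.2 The main procedure Release

The algorithm keeps a $d$-certificate for each $d=0,\dots,K$, initially with marks $V^-$. Procedure Release receives an ordered list $\mathcal L$ that is complete for $R$, and an event $e\notin R$. It returns a list that is complete for $R+e$.

A *bridge* is a pair $(p,q)$, where $p$ is a concatenation of shrinking moves of $\mathcal L$ and $q$ is a concatenation of growing moves of $\mathcal L$. Its *word* is $p$ reversed, then $e$, then $q$. We require that the word has no repeated event and respects precedence. The *support* of the bridge is the set of events of its word. Its *peak* is the maximum of $\lambda$ over the prefixes of its word, including the empty one.

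If $\alpha\subseteq\beta$ are positions, then every bridge with support $\beta\setminus\alpha$ gives a growing walk from $\alpha$ to $\beta$. The height of this walk is $\lambda(\alpha)$ plus the peak.

> **Algorithm 1: Release$(\mathcal L,R,e)$**
>
> Let $T_{-1}$ contain only the bridge with $p$ and $q$ empty. For $d=0,\dots,K$, using the $d$-certificate:
>
> 1. Audit every move of $\mathcal L$ of slack at most $d$, and both parts of every bridge in $T_{d-1}$.
> 2. Compute $\mathcal Q$ by Lemma 5.3. Let $\mathcal D=\{S'\setminus S: Q\in\mathcal Q,\ S,S'\in\mathcal S(Q,\emptyset)\}$.
> 3. Go through all choices of a bridge $(p,q)\in T_{d-1}$ with support $\Delta$, a set $Q\in\mathcal Q$ containing $V(\Delta)$, a set $S\in\mathcal S(Q,\Delta)$, and a set $J\subseteq(\partial Q)^\pm$. Skip the choice unless $S\cap\Delta=\emptyset$ and both $S$ and $S'=S\cup\Delta$ are positions of $G[Q]$. Otherwise do the following on a copy of $(p,q)$.
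>    - Call a move of $\mathcal L$ *available* if it has slack at most $d$, its events lie in $Q^\pm\setminus J$, and in $G[Q]$ it either is shrinking and applies to $S$, or is growing and applies to $S'$.
>    - While some move is available, apply the first such move to $S$ or $S'$, append it to $p$ or $q$ respectively, and audit $p$ and $q$.
>    - If the final support belongs to $\mathcal D$, record the bridge.
> 4. For each support, put one recorded bridge of least peak into $T_d$.
>
> Finally, for each bridge in $T_0\cup\dots\cup T_K$, traverse its word in the direction in which $\mu$ decreases, and extract a descent by Lemma 4.2. Return $\mathcal L$ together with these descents.
>
> Whenever an audit finds a certificate with fewer marks, adopt it and restart the procedure.

We analyze the last run, in which all audits accept.

**Invariants.** Let $\lambda(X)\le h\le K$, and suppose that $X$ is not $(R+e,h)$-stable. If $X$ is not $(R,h)$-stable, then $\mathcal L$ already contains the required move. So assume that it is.

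By Lemmas 4.1 and 4.2, there is a descent over $R+e$ of height at most $h$ from $X$ to some $Y$. It changes $e$ exactly once, between two positions $Z$ and $Z+e$. Let $\mathcal A$ and $\mathcal B$ be the sets of positions reachable from $Z$ and from $Z+e$, respectively, by walks over $R$ of height at most $h$. One of them contains $X$ and the other contains $Y$. Put $d^*=h-\lambda(X)$. Then both $\mathcal A$ and $\mathcal B$ contain a position of level at most $h-d^*$.

Replace $Z$ by the best position with $Z\in\mathcal A$ and $Z+e\in\mathcal B$. The following *reference process* is used only in the analysis. Start with $\alpha=Z$ and $\beta=Z+e$. In phase $d=0,\dots,d^*$, repeatedly take the first move of $\mathcal L$ of slack at most $d$ that is shrinking and applies to $\alpha$, or is growing and applies to $\beta$, and apply it. The phase ends when there is no such move. Let $\alpha_d,\beta_d$ be the positions at that moment.

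**Claim 5.4.** *Throughout phase $d$:*

1. *$\lambda(\alpha),\lambda(\beta)\le h-d$, and the walks traversed so far have height at most $h$;*
2. *$\alpha$ has no growing $d$-descent over $R$, and $\beta$ has no shrinking $d$-descent over $R$;*
3. *$\beta\setminus\alpha$ is connected.*

*Moreover, $\alpha_d$ is $(R,\lambda(\alpha_d)+d)$-stable and $\beta_d$ is $(R,\lambda(\beta_d)+d)$-stable.*

*Proof.* We argue by induction along the process. Statement 1 holds initially, and $d$-descents preserve it within phase $d$.

For statement 2, suppose that a growing $d$-descent over $R$ leads from $\alpha$ to $W$. By Lemma 4.4, $\alpha$ is the best position between $\alpha$ and $Z$, so $W\not\subseteq Z$. By Lemma 4.3, $Z\cup W$ is better than $Z$.

Now take the union with $W$ of each position on the walk from $\alpha$ through $Z$ and $Z+e$ to $\beta$. By Lemma 4.3 no level increases. The new ends $W$ and $\beta\cup W$ are joined to $\alpha$ and $\beta$ by walks over $R$ of height at most $h$, by statement 1 and Lemma 4.3. Hence $Z\cup W\in\mathcal A$ and $(Z\cup W)+e\in\mathcal B$, contradicting the choice of $Z$.

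Dually, a shrinking $d$-descent over $R$ from $\beta$ to $W$ has $Z+e\not\subseteq W$. Since $e\in W$, we get $Z\not\subseteq W$, and $Z\cap W$ gives the same contradiction.

For statement 3, first note that the events of a descent form a connected set. Otherwise, split them into two nonempty parts with no precedence between them. Changing only the part without the last event increases $\mu$. Changing only the other part would then give a position better than the end of the descent.

Next, if no event of a shrinking move for $\alpha$ preceded an event of $\beta\setminus\alpha$, the move would also apply to $\beta$, contradicting statement 2. The same holds dually for growing moves. So $\beta\setminus\alpha$ remains connected.

At the end of the phase, no move of $\mathcal L$ of slack at most $d$ applies to $\alpha_d$ or $\beta_d$, in either direction. Completeness of $\mathcal L$ gives the stated stability.

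Finally let $d<d^*$. If $\lambda(\alpha_d)=h-d$, then $\alpha_d$ is $(R,h)$-stable and hence is the best position in $\mathcal A$. This is impossible, since $\mathcal A$ contains a position of level at most $h-d^*$. The same applies to $\beta_d$. Thus statement 1 holds at the start of phase $d+1$. ∎

**Correctness.** We now show that the algorithm follows the reference process. Put $\alpha_{-1}=Z$ and $\beta_{-1}=Z+e$.

**Claim 5.5.** *For $-1\le d\le d^*$, the table $T_d$ contains a bridge with support $\beta_d\setminus\alpha_d$ whose walk from $\alpha_d$ has height at most $h$.*

*Proof.* The case $d=-1$ is clear. For $d\geq 0$, let $(\alpha^0,\beta^0),\dots,(\alpha^r,\beta^r)$ be the successive pairs of phase $d$, and put $\Delta^j=\beta^j\setminus\alpha^j$.

Let $(p^0,q^0)\in T_{d-1}$ be the bridge given by induction. Let $(p^j,q^j)$ be its extension by the first $j$ moves of the phase. Its walk from $\alpha^j$ has height at most $h$, and all its moves have slack at most $d$. So $p^j$ and $q^j$ are $d$-slopes.

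Suppose that some $Q\in\mathcal Q$ contains $V(\Delta^j)$. By Claim 5.4 and Lemma 5.2, Step 3 considers $(p^0,q^0)$ and $Q$ together with $S=\alpha^0\cap Q^\pm$ and the set $J$ consisting of

- every $v^+\in Q^+$ such that $v$ has a neighbor outside $Q$ that is cleared in $\alpha^0$, and
- every $v^-\in Q^-$ such that $v$ has a neighbor outside $Q$ that is untouched in $\alpha^0$.

The positions $\alpha^i,\beta^i$ with $i\le j$ all agree outside $Q^\pm$. A move inside $Q^\pm$ therefore applies to one of them in $G$ exactly when it avoids $J$ and applies in $G[Q]$. So this run of Step 3 reproduces the first $j$ moves of the phase, and $p^j,q^j$ are audited.

We show by induction on $j$ that such a $Q$ exists. For $j=0$, both $p^0$ and $q^0$ are audited in Step 1. For $j>0$, the slopes $p^{j-1}$ and $q^{j-1}$ are audited by induction, and the $j$th move is audited in Step 1. In both cases Lemma 5.1 shows that $V(\Delta^j)^\pm$ has at most $18K+2$ marks, where the $2$ accounts for the vertex of $e$.

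The two bags of $\alpha^j$ and $\beta^j$ have at most $2K$ vertices together. They contain $\partial U(\alpha^j,\beta^j)$, and every other vertex of $U(\alpha^j,\beta^j)$ has both events in $\Delta^j\subseteq R+e$. So the cost of $U(\alpha^j,\beta^j)$ is at most
$$2K+4K+(18K+2)+1\le b.$$
Since $\Delta^j$ is connected, Lemma 5.3 provides $Q$.

For $j=r$, the run stops with $(p^r,q^r)$, because no further move is available. Neither $\alpha_d$ nor $\beta_d$ has a $d$-descent over $R$, so the intersections of both with $Q^\pm$ belong to $\mathcal S(Q,\emptyset)$. Hence $\Delta^r\in\mathcal D$ and the bridge is recorded. The bridge kept in Step 4 has no larger peak. ∎

It remains to compare $\alpha=\alpha_{d^*}$ and $\beta=\beta_{d^*}$ with $X$. Both have level at most $h-d^*=\lambda(X)$. By Claim 5.4, either of them is $(R,h)$-stable if its level equals $\lambda(X)$.

Suppose $X\in\mathcal A$. As $X$ is the best position in $\mathcal A$, we get $\lambda(\alpha)=\lambda(X)$, and then $\alpha=X$. Now $\beta$ is a proper superset of $X$ of no larger level, so it is better than $X$.

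Suppose $X\in\mathcal B$. In the same way $\beta=X$. Here $Y\in\mathcal A$ is a better proper subset of $X$, so $\lambda(Y)<\lambda(X)$. If $\lambda(\alpha)=\lambda(X)$, then $\alpha$ would be the best position in $\mathcal A$, which $Y$ rules out. So $\alpha$ is better than $X$.

In both cases the bridge of Claim 5.5 gives a monotone walk of height at most $h$ from $X$ to a better position. The descent extracted from it applies to $X$ and has slack at most $h-\lambda(X)$. Thus the returned list is complete for $R+e$.

**Complexity.** We have $|T_d|\le|\mathcal D|=t^{O(k)}$, so Step 3 considers $t^{O(k)}$ choices. Each leads to at most $2n$ moves, because the support grows. A run therefore takes time $t^{O(k)}(|\mathcal L|+1)n^{O(1)}$ and adds $t^{O(k)}$ descents to the list. Each restart removes a mark, so there are at most $(K+1)n$ restarts over all calls.

### 5.3 Proofs of the theorems

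*Proof of Theorem 2.* The empty list is complete for $R=\emptyset$. Call Release once for each of the $2n$ events. ∎

*Proof of Theorem 1.* Compute the list of Theorem 2. Starting from any position of level at most $K$, apply moves from the list for as long as this is possible within height $K$.

No move increases the level, and a shrinking descent decreases it. So there are at most $K$ shrinking moves, with at most $2n$ growing moves in a row. By completeness, the process ends at the best position reachable within height $K$. This also proves the reconfiguration statement of Section 3.1.

Now start from $\emptyset$. Every move ends at level $0$, so every move is growing. If the process ends at $\mathcal E$, then the bags along the walk form a path decomposition of width at most $k$. Otherwise $\mathcal E$ is not reachable within height $K$, and the pathwidth exceeds $k$.

The algorithm does not need to know $t$, which enters only the running time of Lemma 5.3. ∎

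## 6 Implementation of the subroutines

### 6.1 Subroutine Audit

Call a growing walk to $Z$ a *$d$-ascent* if $\lambda(S)\le\lambda(T)+d$ for every $S$ on the walk and every position $T$ between $S$ and $Z$. This property can be tested in polynomial time.

**Lemma 6.1.** *Given a $d$-certificate with marks $M$ and a $d$-ascent from $\emptyset$ to $W$, one can compute in polynomial time a $d$-certificate with $|M\cap W^*|+\lambda(W)$ marks.*

*Proof.* Let the ascent be $W_0\subset\dots\subset W_s=W$. For a position $S\subseteq W$, let $\rho(S)$ be the least level of a position between $S$ and $W$. Taking unions and intersections of minimizers shows that $\rho$ is submodular. Also $\rho(\emptyset)=0$, $\rho(W)=\lambda(W)$ and $\rho(W_i)-\rho(W_{i-1})\in\{0,1\}$.

Let $B$ be the set of events of the ascent at which $\rho$ increases. Then $|B\cap W_i|=\rho(W_i)\ge\lambda(W_i)-d$, and $|B|=\lambda(W)$.

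If a position $S\subseteq W$ contains the $i$th event, then submodularity gives
$$\rho(W_i)-\rho(W_{i-1})\le\rho(S\cap W_i)-\rho(S\cap W_{i-1}).$$
Summing over the events of $S$ yields $|B\cap S|\le\rho(S)\le\lambda(S)$.

The new marks are $M'=(M\cap W^*)\cup\{e^*:e\in B\}$. Let $g'$ be the associated function. The new walk is $(P_i\cap W^*)_i$ followed by $W_{s-1}^*,\dots,W_0^*=\mathcal E$, with repetitions deleted.

For a position $Y\supseteq W^*$ we have
$$g'(Y)-g'(W^*)=\lambda(Y^*)-\lambda(W)+|B\setminus Y^*|=\lambda(Y^*)-|B\cap Y^*|.$$
This is nonnegative, and it is at most $d$ when $Y=W_i^*$. So the certificate condition holds on the second part of the walk.

For the first part, let $Y\supseteq P_i\cap W^*$. The functions $g$ and $g'$ agree on subsets of $W^*$. Using (1),
$$g'(Y)=g(Y\cap W^*)+g'(Y\cup W^*)-g'(W^*)\ge g(Y\cap W^*)\ge g'(P_i\cap W^*)-d.\qquad∎$$

*Proof of Lemma 5.1.* Let $I$ be the set of vertices with both events in $w$, and let $W=I^\pm\cup N(I)^+$. This is a position of level $|N(I)|$.

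We try two sequences $w'$: the reversal of $w$, and the reversal with all signs flipped. For each, order $W$ by listing first its events outside $w'$ and then the others as in $w'$. If this order gives a $d$-ascent from $\emptyset$ and $|M\cap I^\pm|>|N(I)|$, apply Lemma 6.1. The number of marks decreases, because $I^\pm\cap W^*=\emptyset$. If this happens for neither sequence, accept.

Let $w$ be a $d$-slope. By Lemma 4.4 or its dual, one of the sequences $w'$ describes a $d$-ascent from some $X$ to some $Z$, both of level at most $K$. Then $W\subseteq Z$, and the events of $W$ outside $w'$ form the set $W\cap X\subseteq V^+$.

We check that the order of $W$ is a $d$-ascent. Let $S$ be on the ascent from $X$ to $Z$, and let $T$ be a position between $S\cap W$ and $W$. Then
$$\lambda(T)-\lambda(S\cap W)=\lambda(S\cup T)-\lambda(S)\ge-d.$$
For an initial prefix $S'\subseteq W\cap X$ and a position $T$ between $S'$ and $W$,
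$$\lambda(T)-\lambda(S')\ge\lambda(T)-\lambda(T\cap X)=\lambda(X\cup T)-\lambda(X)\ge-d.$$

Acceptance therefore means $|M\cap I^\pm|\le|N(I)|$. Both $N(I)$ and $V(w)\setminus I$ lie in $\mathrm{bag}(X)\cup\mathrm{bag}(Z)$. So $V(w)^\pm$ has at most $2K+4K$ marks. ∎

### 6.2 Subroutine Scan

In this subsection we prove Lemma 5.2.

**Fixing the surroundings.** Let $I$ be the set of vertices with both events in $\Delta$. The set $N(I)\cup(V(\Delta)\setminus I)$ must lie in $\mathrm{bag}(\alpha)\cup\mathrm{bag}(\beta)$. If it has more than $2K$ vertices, we return the empty family.

Otherwise let $\Gamma$ consist of the vertices of $Q$ that lie in this set, lie in $\partial Q$, or have an event outside $R$. Then $|\Gamma|\le2K+b$. Put $F=Q\setminus(I\cup\Gamma)$, so that $N(F)\subseteq\Gamma$ and $F^\pm\subseteq R$. We know that $\alpha\cap I^\pm=\emptyset$, and we try all $3^{|\Gamma|}$ possibilities for $\alpha\cap\Gamma^\pm$. It remains to find $S_0=\alpha\cap F^\pm$.

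Call a position $S$ of $G[F]$ *admissible* if

- no vertex cleared in $S$ has a neighbor outside $F$ that is untouched in $\alpha$, and
- no vertex untouched in $S$ has a neighbor outside $F$ that is cleared in $\beta$.

This notion depends only on the guess and on $\Delta$. Admissible sets are closed under union and intersection. Substituting one for $S_0$ in $\alpha$ or in $\beta$ gives a position of $G$.

No walk through admissible sets of height at most $\lambda(S_0)+d$ leads from $S_0$ to a better set. Otherwise, by Lemma 4.1, a monotone one would. By Lemma 4.2, this would give a growing $d$-descent over $R$ from $\alpha$ or a shrinking one from $\beta$.

**Cheapest extensions.** Order $F$ as $x_1,\dots,x_s$ according to the order of the events $x^-$ in the certificate. Let $F_i=\{x_1,\dots,x_i\}$. A *prefix* $\pi$ of length $i$ declares each vertex of $F_i$ to be cleared, in the bag, or untouched. An admissible set *extends* $\pi$ if it agrees with these declarations.

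For $Y\subseteq F$, define
$$W(Y)=Y^\pm\cup N(Y)^+,\qquad \gamma(Y)=g(W(Y))=|N(Y)|+|W(Y)\cap M|.$$
The function $\gamma$ is nonnegative. It is submodular, being a sum of coverage functions and modular functions.

Let $\mathcal Y(\pi)$ be the family of all $Y\subseteq F$ such that

- $Y\cap F_i$ is the set of vertices that $\pi$ declares cleared, and
- no vertex of $N(Y)$ is declared untouched by $\pi$, or lies outside $F$ and is untouched in $\alpha$.

Define $\mathcal Y'(\pi)$ in the same way, exchanging "cleared" with "untouched" and replacing $\alpha$ by $\beta$. Each family is empty or an interval of sets. When they are nonempty, let $Y_\pi$ and $Y'_\pi$ be the largest minimizers of $\gamma$ in them. Let $L_\pi$ be the set of events in $(Y'_\pi)^\pm\cup N(Y'_\pi)^-$ that belong to vertices of $F\setminus F_i$.

**Claim 6.2.** *Let $S$ be admissible and extend $\pi$. Then each of $S\cup(W(Y_\pi)\cap F^\pm)$ and $S\setminus L_\pi$ is admissible, extends $\pi$, and has level at most $\lambda(S)$. Each is joined to $S$ by a walk through admissible sets of height at most $\lambda(S)+d$.*

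*Proof.* Put $W_j=W(Y_\pi)\cap P_j$, and consider the walk $S_j=S\cup(W_j\cap F^\pm)$. By the definition of $\mathcal Y(\pi)$, each $S_j$ is admissible and extends $\pi$. Until $P_j$ contains $F_i^-$, the walk adds only introductions. So it suffices to bound $\lambda(S_j)$ when $F_i^-\subseteq P_j$.

For such a $j$, let $Y$ be the set of $y\in Y_\pi$ with $y^-\in S\cap P_j$. Then $Y\in\mathcal Y(\pi)$ and $W(Y)\subseteq W_j$. The set $S_j\setminus S$ is contained in $W_j\setminus W(Y)$ and includes all removals in that set. Hence
$$\lambda(S_j)-\lambda(S)\le\lambda(W_j\setminus W(Y))\le g(W_j)-\gamma(Y)\le g(W_j)-g(W(Y_\pi)).$$
The right side is at most $d$ by (1), and it is $0$ for $j=2n$.

The statement for $S\setminus L_\pi$ follows by applying the same argument, with the same certificate, to the mirror of $S$ in $G[F]$ and the family $\mathcal Y'(\pi)$. ∎

**The recursion.** Let $\Phi(\pi)$ be $\gamma(Y_\pi)+\gamma(Y'_\pi)$ plus the number of vertices that $\pi$ puts in the bag. Set $\Phi(\pi)=\infty$ if $\mathcal Y(\pi)$ or $\mathcal Y'(\pi)$ is empty. Extending a prefix shrinks both families, so it cannot decrease $\Phi$.

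Suppose that an admissible $S$ of level at most $K$ extends $\pi$. Its cleared set is in $\mathcal Y(\pi)$ and its untouched set is in $\mathcal Y'(\pi)$. The neighborhoods of both lie in $\mathrm{bag}(S)\cup\Gamma$. Therefore
$$\Phi(\pi)\le \Phi_0:=2(K+|\Gamma|+b)+K=O(k).$$

We define a family $\mathcal F(\pi)$ of admissible sets extending $\pi$. It is empty if $\Phi(\pi)>\Phi_0$. Otherwise, if $i=s$, it consists of the set described by $\pi$, provided that this set is admissible. If $i<s$, let $x=x_{i+1}$ and distinguish three cases.

**Case 1: $x\in Y_\pi$.** Let $\mathcal F(\pi)=\mathcal F(\pi,x\text{ cleared})$.

**Case 2: $x\notin Y_\pi\cup Y'_\pi$.** Let $\mathcal F(\pi)$ be the union of the families for the three states of $x$.

**Case 3: $x\in Y'_\pi\setminus Y_\pi$.** For each $S'\in\mathcal F(\pi,x\text{ untouched})$, put into $\mathcal F(\pi)$ the best admissible set between $S'$ and $S'\cup L_\pi$. This is the largest admissible set of least level in that interval.

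Only Case 2 branches, and each of its branches increases $\Phi$. Indeed, either the bag grows, or one of the two families loses all its minimizers. The recursion thus has at most $3^{\Phi_0+1}$ leaves and takes time $2^{O(k)}n^{O(1)}$.

**Claim 6.3.** *Let $S$ be admissible, extend $\pi$, and have level at most $K$. Then some $S''\in\mathcal F(\pi)$ is joined to $S$ by a walk through admissible sets of height at most $\lambda(S)+d$, and satisfies either $\lambda(S'')<\lambda(S)$, or $\lambda(S'')=\lambda(S)$ and $S''\supseteq S$.*

*Proof.* We use downward induction on the length of $\pi$. Full prefixes and Case 2 are immediate. In Case 1, apply Claim 6.2 and then induction to $S\cup(W(Y_\pi)\cap F^\pm)$.

In Case 3, write $L=L_\pi$. Apply induction to $S\setminus L$ to obtain $S'$, and let $S''$ be the set that the recursion derives from $S'$. Then
$$\lambda(S'')\le\lambda(S')\le\lambda(S\setminus L)\le\lambda(S).$$
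Claim 6.2 joins $S$ to $S\setminus L$. It also joins both $S'$ and $S''$ to $S'\setminus L=S''\setminus L$. Together with the walk given by induction, this is the required walk.

Suppose that $\lambda(S'')=\lambda(S)$. Then equality holds throughout, and so $S'\supseteq S\setminus L$. Thus $(S\cap S')\setminus L=S\setminus L$. Claim 6.2 applied to $S\cap S'$ gives $\lambda(S\cap S')\ge\lambda(S\setminus L)=\lambda(S)$.

By modularity, $\lambda(S\cup S')\le\lambda(S')=\lambda(S'')$. Since $S\cup S'$ is admissible and lies between $S'$ and $S'\cup L$, it is contained in $S''$. ∎

Apply Claim 6.3 to $S_0$ and the empty prefix. The resulting $S''$ is equal to $S_0$ or better than it, and the latter was excluded above. So $S_0$ belongs to the family of the empty prefix. Combining this family with each guess on $\Gamma$ gives $\mathcal S(Q,\Delta)$ and proves Lemma 5.2. ∎

### 6.3 Subroutine Cover

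Finally we prove Lemma 5.3. Put $M'=M\cup(\mathcal E\setminus R)$. For $D\subseteq Q\subseteq V$, let
$$c_D(Q)=|\partial Q\cup D|+|Q^\pm\cap M'|.$$
For fixed $D$ this is submodular in $Q$, because the indicator of $v\in\partial Q$ equals $[v\in Q]-[N[v]\subseteq Q]$.

**The branching.** A *state* consists of sets $D\subseteq Q$ and two sets $\Gamma_\alpha,\Gamma_\beta$ of guessed bag vertices. Initially $Q$ contains only the vertex of $e$, and the other sets are empty.

On entering a state, replace $Q$ by the largest minimizer of $c_D$ among its supersets. Discard the state if $c_D(Q)>b$, or if $\Gamma_\alpha$ or $\Gamma_\beta$ has more than $K$ elements. If $\partial Q\subseteq D$, output $Q$, whose cost is at most $b$.

Otherwise pick $v\in\partial Q\setminus D$. Let $J_\alpha$ and $J_\beta$ be maximal independent sets in $N(v)\setminus\Gamma_\alpha$ and $N(v)\setminus\Gamma_\beta$, respectively. Since $G$ has no induced $K_{1,t}$, each has fewer than $t$ vertices. Branch into the following $O(t)$ options.

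1. Choose $z\in\{v\}\cup J_\alpha\cup J_\beta$ with $N[z]\not\subseteq Q$, and add $N[z]$ to $Q$.
2. Choose $z\in J_\alpha\cup J_\beta$, and add it to one of $\Gamma_\alpha,\Gamma_\beta$ that does not yet contain it.
3. Add $v$ to $D$, and add to $Q$ one of the three sets
$$\emptyset,\qquad N(v)\cap N[J_\beta\cap\Gamma_\alpha],\qquad N(v)\cap N[J_\alpha\cap\Gamma_\beta].$$

**Complexity.** Consider $c_D(Q)+|D|+|\Gamma_\alpha|+|\Gamma_\beta|$, evaluated after the minimization. No option decreases a term. Option 1 increases the first term, because $Q$ was the largest minimizer. Options 2 and 3 increase one of the other terms. The sum is at most $2b+2K$ in every surviving state, so there are $t^{O(k)}$ states.

**Correctness.** Fix $\alpha$ and $\beta$ as in the lemma. Write $U=U(\alpha,\beta)$ and $\Delta=\beta\setminus\alpha$. Call two distinct vertices *partners* if an event of one precedes an event of the other and both events lie in $\Delta$. Partners are adjacent. A state is *correct* if

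- $c_D(Q\cup U)\le b$,
- $\Gamma_\alpha\subseteq\mathrm{bag}(\alpha)$ and $\Gamma_\beta\subseteq\mathrm{bag}(\beta)$, and
- $Q$ contains all partners of vertices of $D$.

The initial state is correct. If the minimization replaces $Q$ by $Q'$, then
$$c_D(Q'\cup U)\le c_D(Q')+c_D(Q\cup U)-c_D\bigl(Q'\cap(Q\cup U)\bigr)\le c_D(Q\cup U).$$
Also $c_D(Q')\le c_D(Q\cup U)$. So a correct state stays correct and is not discarded.

If a correct state outputs $Q$, then $Q$ contains all partners of its vertices. Since $\Delta$ is connected and contains $e$, it follows that $V(\Delta)\subseteq Q$.

It remains to show that a correct state that branches has a correct child. Suppose that no child from option 1 or 2 is correct. Then $v$ has a neighbor outside $Q\cup U$, as otherwise option 1 with $z=v$ would be correct. Hence adding $v$ to $D$ does not change $c_D(Q\cup U)$, and at most one event of $v$ lies in $\Delta$. If none does, then $v$ has no partners and the first choice in option 3 is correct.

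Suppose that $v^+\in\Delta$. Then $v$ is untouched in $\alpha$, so no neighbor of $v$ is cleared in $\alpha$. Since option 2 gives no correct child, $J_\beta$ is disjoint from $\mathrm{bag}(\beta)$, and $J_\beta\cap\mathrm{bag}(\alpha)\subseteq\Gamma_\alpha$. In particular, every vertex of $J_\beta\cap\Gamma_\alpha$ is cleared in $\beta$. The second choice in option 3 therefore adds only vertices of $U$.

Let $u$ be a partner of $v$. It is cleared in $\beta$, so $u\in N(v)\setminus\Gamma_\beta$. By maximality, $u\in N[z]$ for some $z\in J_\beta$. This $z$ is neither untouched in $\beta$ nor in $\mathrm{bag}(\beta)$, so it is cleared in $\beta$. There are two possibilities.

- If $z$ is untouched in $\alpha$, then $N[z]\subseteq U$. Since option 1 gives no correct child, $N[z]\subseteq Q$, and so $u\in Q$.
- Otherwise $z\in\mathrm{bag}(\alpha)$. Then $z\in J_\beta\cap\Gamma_\alpha$, and the second choice adds $u$.

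Thus the second choice in option 3 is correct. If $v^-\in\Delta$, the mirror argument shows that the third choice is correct. This proves Lemma 5.3. ∎

## References

[1] S. Arnborg, D. G. Corneil and A. Proskurowski. Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods* 8, 1987.

[2] D. Bienstock and P. Seymour. Monotonicity in graph searching. *J. Algorithms* 12, 1991.

[3] H. L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. *SIAM J. Comput.* 25, 1996.

[4] H. L. Bodlaender, P. G. Drange, M. S. Dregi, F. V. Fomin, D. Lokshtanov and M. Pilipczuk. A $c^kn$ 5-approximation algorithm for treewidth. *SIAM J. Comput.* 45, 2016.

[5] H. L. Bodlaender and T. Kloks. Efficient and constructive algorithms for the pathwidth and treewidth of graphs. *J. Algorithms* 21, 1996.

[6] J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55, 2009.

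[7] J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.

[8] M. Fürer. Faster computation of path-width. In *IWOCA*, 2016.

[9] M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.

[10] D. E. Knuth and P. B. Bendix. Simple word problems in universal algebras. In *Computational Problems in Abstract Algebra*, 1970.

[11] T. Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In *FOCS*, 2021.

[12] T. Korhonen and D. Lokshtanov. An improved parameterized algorithm for treewidth. In *STOC*, 2023.

[13] D. Marx. Parameterized graph separation problems. *Theoret. Comput. Sci.* 351, 2006.

[14] H. Tamaki. A polynomial time algorithm for bounded directed pathwidth. In *WG*, 2011.
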